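\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\fl}[1]{\lfloor{#1}\rfloor}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\bN{\mathbb{N}}
\def\bR{\mathbb{R}}
\def\mE{\mathbf{E}}
\def\mP{\mathbf{P}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\allowdisplaybreaks[1]

\begin{document}

\title[Constant weights minimize the time constant]{Constant weights minimize the time constant of the Hammersley model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider last passage percolation on a planar Poisson process whose points carry i.i.d.\ weights distributed as $X\ge0$, or equivalently, the heaviest increasing subsequence of a random permutation. We prove that the time constant is at least $2\sqrt{\mE X^2}$, as conjectured by Erland, Kaupu\v{z}s, Steiner and Bachmat in their work on airplane boarding. When the second moment is finite, equality holds exactly when $X$ has at most one nonzero value. For compound Poisson weights on parallel lines, we prove that the universal form taken by the limit shape near the axis is a lower bound in every direction. The proofs compare the growing profile with a boundary process built from the ladder heights of a symmetric random walk.
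\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is a sharp lower bound on the limit shapes of two last passage models with general weights: Hammersley's model in the plane, and its variant on parallel lines.

The first model can be described as a boarding process. Passengers $1,\dotsc,N$ enter an airplane in this order, and passenger $i$ has a seat in row $\pi(i)$, where $\pi$ is a uniformly random permutation. On reaching that row, passenger $i$ blocks the aisle for a time $X_i$. Neglect the time spent walking and the room that passengers take up. Then $j$ can start to sit down as soon as every $i<j$ with $\pi(i)<\pi(j)$ is seated, and boarding ends at time
\be U_N=\max\Bigl\{\,\sum_{l}X_{i_l}:\ i_1<i_2<\dotsb,\ \ \pi(i_1)<\pi(i_2)<\dotsb\Bigr\}. \label{his}\ee
This is the weight of the {\sl heaviest increasing subsequence} of $\pi$.

Let the $X_i$ be i.i.d.\ copies of $X\ge0$, independent of $\pi$. The Poissonized form of \eqref{his} is the Hammersley model with random weights \cite{CP-shape, hamm}. By superadditivity, $U_N/\sqrt N$ converges in probability to a constant $2\tau_X\in[0,\infty]$. In the boarding literature $\tau_X$ is called the effective aisle-clearing time \cite{bach, EKSB}. For $X\equiv1$ we have Ulam's problem, and $\tau_X=1$ by the work of Logan-Shepp \cite{loga-shep} and Vershik-Kerov \cite{vers-kero}. By scaling, $\tau_X=\sqrt{\mE X^2}$ whenever $X$ has a single nonzero value. No formula is known for general weights.

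On the basis of extensive simulations, Erland, Kaupu\v{z}s, Steiner and Bachmat \cite[Sect.~V.A]{EKSB} conjectured that
\be \tau_X\ \ge\ \sqrt{\mE X^2}\qquad\text{for every distribution of $X$.} \label{conj}\ee
The inequality has a concrete meaning. If the passengers are sorted by their times $X_i$, then the weights are locally constant and the right side of \eqref{conj} replaces $\tau_X$. So \eqref{conj} says that mixing slow and fast passengers never speeds up boarding.

The explicit bounds available are
\be \sup_{u>0}\frac{\mE[X;\,X\ge u]}{\sqrt{\mP(X\ge u)}}\ \le\ \tau_X\ \le\ \int_0^\infty\sqrt{\mP(X>u)}\,du, \label{known}\ee
see \cite[Thm.~2]{EKSB} for the first and Cator-Pimentel \cite{CP-shape} for the second. The left side of \eqref{known} is at most $\sqrt{\mE X^2}$, and it can be smaller by an arbitrarily large factor. Recently Baslingker, Spivak and Vir\'ag \cite{BSV} determined $\tau_X$ up to universal constant factors: it is comparable to $(\int_0^\infty \mP(X>u)^{2/3}u^{1/3}\,du)^{3/4}$. This implies \eqref{conj} with an unspecified constant in front of the right side. As far as we know, \eqref{conj} itself has been open even for two-valued $X$.

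We prove \eqref{conj} in Theorem \ref{thm:main}. We also identify the cases of equality and give an explicit lower bound on the gap in all other cases. As an application, Theorem \ref{thm:board} shows that a sufficiently fine ``slow passengers first'' policy beats random boarding at every level of congestion. The authors of \cite{EKSB} also state a stronger conjecture, that $\tau_X^2$ is a concave function of the law of $X$. We obtain it only for mixtures of constant or nearly constant weights, and the general case remains open.

The second model has independent compound Poisson weights on parallel lines, with mean $\mu$ and variance $\sigma^2$ per unit length. For lattice models Martin \cite{martin} showed that the limit shape in direction $(\alpha,1)$ is $\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)$ as $\alpha\searrow0$. Theorem \ref{thm:lines} states that on lines $\mu+2\sigma\sqrt\alpha$ is a lower bound for all $\alpha>0$.

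For unit weights there is a well-known route to the constant: put a Poisson process on the boundary, use its stationarity, and apply convex duality \cite{aldo-diac, cato-groe, sepp96, sepp98}. With general weights stationary boundaries exist \cite{CP-buse}, but they are not explicit. We keep the boundary and the duality, and do without stationarity. Our boundary process $S$ is compound Poisson, and its jumps are the ladder heights of the random walk with steps $\pm X$. We show that for {\sl any} nondecreasing profile $h$, the arrival of new points raises $\max(h-S)$ at mean rate at least $\sqrt{\mE X^2}$. The proof is a last exit decomposition, combined with the Wiener-Hopf factorization.

\medskip

{\sl Further remarks on the literature.} The usual way to compare time constants is the convex order of van den Berg and Kesten \cite{berg-kest}. It cannot give \eqref{conj}, because two distinct laws on $\bR_+$ with the same second moment are never comparable in the increasing convex order. Alevy and Krishnan \cite{alev-kris} met the same obstruction when they compared the lattice limit shape with Martin's expression. They showed that for Bernoulli weights with a large parameter that expression is an {\sl upper} bound. Thus Theorem \ref{thm:lines} does not carry over to arbitrary lattice weights. There is also no upper bound on $\tau_X$ in terms of $\mE X^2$. Ganguly, Ginsburg and Nam \cite{GGN} found lattice weights with a finite second moment and an infinite time constant, and the result of \cite{BSV} gives such weights for the Hammersley model.

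\medskip

{\sl Organization of the paper.} Section \ref{sec:main} defines the models and states the results. Section \ref{sec:boundary} constructs the boundary process and proves two exact identities for it. The existence of the limits is treated in Section \ref{sec:limit}. Theorems \ref{thm:main}, \ref{thm:lines} and \ref{thm:board} are then proved in Sections \ref{sec:pf-main}, \ref{sec:pf-lines} and \ref{sec:pf-board}.

\medskip

{\sl Some frequently used notation.} For a finite measure $\nu$ on $(0,\infty)$, $|\nu|$ is its total mass, $\bar\nu(y)=\nu((y,\infty))$ is its tail, and $\check\nu$ is its reflection through the origin. We write $r\vee s$ and $r\wedge s$ for the maximum and minimum, and $r_+=r\vee0$. The {\sl Mecke formula} \cite[Thm.~4.1]{last-penr} says that for a Poisson process $\Pi$ with intensity $\iota$ and a measurable $F\ge0$,
\[ \mE\sum_{p\in\Pi}F(p,\Pi)=\int \mE F(p,\Pi\cup\{p\})\,\iota(dp). \]

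\section{Main results}\label{sec:main}
Fix a finite nonzero Borel measure $\nu$ on $(0,\infty)$, and put
\[ \mu=\int w\,\nu(dw),\qquad \sigma^2=\int w^2\,\nu(dw). \]
Let $m$ be either Lebesgue measure on $(0,\infty)$ or counting measure on $\bN=\{1,2,\dotsc\}$. Let $\Pi$ be a Poisson process of points $(x,t,w)\in(0,\infty)^3$ with intensity $m(dx)\,dt\,\nu(dw)$. We call $x$ the position, $t$ the time and $w$ the weight of the point. A {\sl chain} is a finite, possibly empty, sequence of points of $\Pi$ with
\[ x_1\le x_2\le\dotsb\qquad\text{and}\qquad t_1<t_2<\dotsb. \]
The last passage time to $(x,t)\in\bR_+^2$ is the largest total weight of a chain with positions in $(0,x]$ and times in $(0,t]$. It is denoted by $L(x,t)$ when $m$ is Lebesgue measure (the {\sl Hammersley model}), and by $G(x,t)$ when $m$ is counting measure (the {\sl model on lines}).

\begin{prop}\label{pr:limit}
For $x,t>0$ the limits
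\be \lim_{n\to\infty}\frac1n\,\mE L(nx,nt)=2\tau\sqrt{xt}\qquad\text{and}\qquad \lim_{n\to\infty}\frac1n\,\mE G(nx,nt)=\Psi(x,t) \label{limits}\ee
exist in $(0,\infty]$, with a constant $\tau=\tau(\nu)$. They are nondecreasing in $\nu$, and finite if $\nu$ has bounded support. When they are finite, the scaled passage times converge in $L^1$. The function $\Psi$ is homogeneous, nondecreasing and concave.
\end{prop}

If $\nu$ is the law of $X$ restricted to $(0,\infty)$, then $\tau(\nu)=\tau_X$ and $\sigma^2=\mE X^2$. Scaling gives $\tau(c\nu)=\sqrt c\,\tau(\nu)$, so the restriction $|\nu|\le1$ in \eqref{gap} below is only a normalization.

\begin{thm}\label{thm:main}
For every $\nu$ we have $\tau\ge\sigma$. If $\sigma<\infty$, then $\tau=\sigma$ if and only if $\nu$ is concentrated on one point.

More precisely, assume $|\nu|\le1$ and $\sigma<\infty$. Let $0<w_1<w_2$ and $0<\e\le\frac1{10}\min(w_1,w_2-w_1)$, and put $p_i=\nu((w_i-\e,w_i+\e))$. Then
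\be \tau^2\ \ge\ \sigma^2+10^{-5}\,p_1^3\,p_2\,\frac{\e^5}{\sigma^3}. \label{gap}\ee
\end{thm}

We have not tried to optimize the constant or the exponents in \eqref{gap}.

Let $X$ be distributed as $X_S$ with probability $p\in(0,1)$ and as $X_F$ otherwise. The stronger conjecture of \cite{EKSB} is that
\be \tau_X^2\ \ge\ p\,\tau_{X_S}^2+(1-p)\,\tau_{X_F}^2. \label{mix}\ee
If $X_S\equiv w_2$ and $X_F\equiv w_1$ with $0<w_1<w_2$, Theorem \ref{thm:main} gives \eqref{mix} with strict inequality. Time constants are monotone in the weights, so \eqref{mix} continues to hold for all $X_S$ and $X_F$ with values in $[w_2,w_2+d]$ and $[w_1,w_1+d]$, once $d=d(p,w_1,w_2)>0$ is small enough.

\medskip

Next is the model on lines. Here $\mu$ and $\sigma^2$ are the mean and variance of the total weight on a unit segment of one line.

\begin{thm}\label{thm:lines}
For every $\nu$ and all $x,t>0$,
\be \Psi(x,t)\ \ge\ \mu t+2\sigma\sqrt{xt}. \label{lines-bd}\ee
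Equality holds if $\nu$ is concentrated on one point.
\end{thm}

The equality case is the known shape for Poisson lines. For other $\nu$ the bound is still sharp near the axis. Indeed, cutting the lines into unit segments bounds $G$ from above by a lattice last passage time with i.i.d.\ weights of mean $\mu$ and variance $\sigma^2$. If $\nu$ has a finite moment of some order above $2$, then \cite[Thm.~2.4]{martin} gives $\Psi(\alpha,1)\le\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)$ as $\alpha\searrow0$.

\medskip

Last we return to boarding, now with passengers who take up room in the aisle. The congestion $k\ge0$ is the length of the initial queue divided by the length of the aisle. For a bounded measurable $\theta:[0,1]\to\bR_+$ define
\be W_k(\theta)=\sup_r\int_0^1\theta(q)\sqrt{r'(q)+k(1-r(q))}\;dq, \label{Wk}\ee
where $r$ ranges over the absolutely continuous maps $[0,1]\to[0,1]$ for which the expression under the root is nonnegative almost everywhere. In the theory of \cite{BBSSS} and \cite[Sect.~IV]{EKSB}, the boarding time is asymptotic to $2\sqrt N\,W_k(\theta)$. Here $\theta(q)$ is the effective aisle-clearing time of the group at relative position $q$ in the queue. We take this description as given; our result concerns the constants $W_k$.

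Random boarding has the constant profile $\theta\equiv\tau_X$. A {\sl slow-first policy} partitions $(0,\infty)$ into finitely many intervals, sorts the passengers into classes according to the interval that contains their time, and admits the classes from the slowest to the fastest. A class of probability $p$ occupies a stretch of $[0,1]$ of length $p$, and on this stretch $\theta$ is the effective time of the conditional law of $X$ in the class.

\begin{thm}\label{thm:board}
Let $X$ be positive, bounded and not constant, so that $d_X=\tau_X-\sqrt{\mE X^2}>0$. Let $\theta$ be the profile of a slow-first policy in which the support of the conditional law of each class has diameter less than $d_X$. Then
\[ W_k(\theta)<W_k(\tau_X)\qquad\text{for every $k\ge0$.} \]
\end{thm}

In particular, if $X$ takes two values, then admitting the slow passengers first is strictly faster than random boarding, whatever the two values, their proportions and the congestion. In \cite[Thm.~1]{EKSB} this conclusion was conditional on \eqref{mix}.

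\section{A boundary process with ladder height jumps}\label{sec:boundary}

In this section $\nu$ is supported on $(0,M]$ for some $M<\infty$. Define
\be C(r)=\int(w-r)_+\,\nu(dw)=\int_r^\infty\bar\nu(y)\,dy,\qquad r\ge0. \label{defC}\ee
The first lemma writes $C$ as the autocorrelation of a {\sl nonincreasing} function. It is a form of the Wiener-Hopf factorization, closely related to the equations of Vigon \cite{vigon} for L\'evy processes.

\begin{lem}\label{lem:WH}
There is a finite measure $\eta$ on $(0,M]$ such that
\be \int_0^\infty\bar\eta(y)\,\bar\eta(y+r)\,dy=C(r)\qquad\text{for all $r\ge0$.} \label{WH}\ee
It satisfies $\int_0^\infty\bar\eta(y)\,dy=\sigma$ and $\eta\ge(2|\nu|)^{-1/2}\,\nu$. If $\nu$ is concentrated on one point, so is $\eta$.
\end{lem}

\begin{proof}
Consider the random walk started at $0$ with step distribution $(\nu+\check\nu)/(2|\nu|)$, and let $\varphi$ be the characteristic function of a step. The walk is symmetric and nondegenerate, so it oscillates. Its first strictly positive value $Y$ is therefore defined almost surely, and $Y\in(0,M]$. Its first strictly negative value is distributed as $-Y$. The Wiener-Hopf factorization \cite[Sects.~XII.3 and XVIII.3]{feller} states that
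\[ 1-\varphi(z)=(1-\zeta)\,(1-\mE e^{izY})(1-\mE e^{-izY}),\qquad z\in\bR, \]
where $\zeta\in[0,1)$ is the probability that the first weak ascending ladder height is zero. Put $\lambda=\sqrt{2|\nu|(1-\zeta)}$ and $\eta=\lambda\,\mP(Y\in\cdot\,)$. After multiplication by $2|\nu|$ the factorization becomes
\be \int|e^{izw}-1|^2\,\nu(dw)=\Bigl|\int(e^{iza}-1)\,\eta(da)\Bigr|^2. \label{WH2}\ee

Divide \eqref{WH2} by $z^2$. The left side is then the Fourier transform of $r\mapsto C(|r|)$. The right side is the squared modulus of the Fourier transform of $\bar\eta\,1_{(0,\infty)}$, and so it is the Fourier transform of $r\mapsto\int_0^\infty\bar\eta(y)\bar\eta(y+|r|)\,dy$. Both functions of $r$ are continuous and compactly supported, and \eqref{WH} follows. Integrating them over $\bR$ gives $\sigma^2=(\int_0^\infty\bar\eta)^2$.

In terms of measures, \eqref{WH2} reads
\[ 2|\nu|\,\delta_0-\nu-\check\nu=(\lambda\delta_0-\eta)*(\lambda\delta_0-\check\eta). \]
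On $(0,\infty)$ this says $\nu=\lambda\eta-\eta*\check\eta$. Hence $\nu\le\lambda\eta\le\sqrt{2|\nu|}\,\eta$. Finally, if $\nu$ is concentrated on $w$ then $Y=w$.
\end{proof}

Define the kernel
\be K(r,s)=\int_0^\infty\bar\eta(y+r)\,\bar\eta(y+s)\,dy,\qquad r,s\ge0. \label{defK}\ee
By \eqref{WH} and the monotonicity of $\bar\eta$,
\be C(r\vee s)-K(r,s)=\int_0^\infty\bigl[\bar\eta(y)-\bar\eta(y+r\wedge s)\bigr]\,\bar\eta(y+r\vee s)\,dy\ \ge\ 0. \label{loss}\ee
If $\eta$ is concentrated on one point, the integrand vanishes identically.

Let $S$ be the right-continuous compound Poisson process on $\bR_+$ with $S(0)=0$ whose jumps $(x,a)$ form a Poisson process of intensity $dx\,\eta(da)$. By Lemma \ref{lem:WH}, $\mE S(x)=\sigma x$. For a function $Z$ on $\bR_+$ put
\be A(x)=\sup_{0\le y\le x}Z(y)-Z(x),\qquad B(x)=\sup_{y\ge x}Z(y)-Z(x). \label{defAB}\ee
Thus $A(x)\vee B(x)=\sup Z-Z(x)$. The point of the next identity is that its right side does not depend on $h$.

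\begin{lem}\label{lem:exit}
Let $h:\bR_+\to\bR$ be a deterministic, nondecreasing, right-continuous step function with finitely many jumps in bounded intervals. Assume that $Z=h-S$ tends to $-\infty$ almost surely. Then
\be \mE\int_0^\infty K(A(x),B(x))\,dx=\sigma. \label{exit}\ee
\end{lem}

\begin{proof}
Fix $u>0$ and let $T=\sup Z$. The set $\{Z>T-u\}$ is a nonempty finite union of bounded half-open intervals. Its right endpoint is the only $x>0$ such that
\be Z(x-)>T-u\ge\sup_{y\ge x}Z(y). \label{last}\ee
At this point $Z$ jumps down. Since $h$ is nondecreasing, it is a jump point of $S$. So exactly one jump of $S$ satisfies \eqref{last}.

We compute the expected number of such jumps with the Mecke formula. Let $x$ be a continuity point of $Z$, and add to $S$ a jump of size $a$ at $x$. This replaces $Z$ by $Z-a1_{[x,\infty)}$. The new function has left limit $Z(x)$ at $x$. Its supremum on $[0,x)$ is $Z(x)+A(x)$, and on $[x,\infty)$ it is $Z(x)+B(x)-a$. For the new function, \eqref{last} therefore reads
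\[ 0>\bigl[A(x)\vee(B(x)-a)\bigr]-u\ge B(x)-a. \]
The second inequality forces the maximum in brackets to be $A(x)$. Hence the condition is equivalent to $A(x)<u$ and $a\ge u-A(x)+B(x)$. We obtain
\[ 1=\mE\int_0^\infty 1\{A(x)<u\}\;\eta\bigl([u-A(x)+B(x),\infty)\bigr)\,dx. \]
Multiply by $\bar\eta(u)$ and integrate over $u>0$. The left side becomes $\sigma$. On the right side use Tonelli's theorem and substitute $u=A(x)+y$. Since $\eta([z,\infty))=\bar\eta(z)$ for almost every $z$, the result is \eqref{exit}.
\end{proof}

For the model on lines we sample $S$ at exponential times. Fix $c>0$. Let $\xi,\xi_1,\xi_2,\dotsc$ be i.i.d.\ copies of the value of $S$ at an independent exponential time of rate $c$. Then $\mE\xi=\sigma/c$. For a sequence $(Z_j)_{j\in\bN}$ define $A_j$ and $B_j$ as in \eqref{defAB}, with suprema over $\bN$.

\begin{lem}\label{lem:exit2}
Let $h_1\le h_2\le\dotsb$ be deterministic, and assume that $Z_j=h_j-(\xi_1+\dotsb+\xi_{j-1})$ tends to $-\infty$ almost surely. Then
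\be \sum_{j\ge1}\mE K(A_j,B_j)=\mu+c\sigma. \label{exit2}\ee
\end{lem}

\begin{proof}
Put $\phi=\bar\nu+c\bar\eta$, so that $\int_0^\infty\phi=\mu+c\sigma$. We first show that
\be \mE K\bigl(r,(s-\xi)_+\bigr)=\mE\int_0^{(\xi-s)_+}\phi(r+y)\,dy\qquad\text{for $r,s\ge0$.} \label{resolv}\ee
For bounded measurable $g$ let $\cQ g(z)=\int[g(z+a)-g(z)]\,\eta(da)$. Condition on whether the first jump of $S$ comes before the exponential time. This gives
\[ (c+|\eta|)\,\mE g(\xi)=c\,g(0)+\mE\int g(\xi+a)\,\eta(da), \]
that is, $\mE\,\cQ g(\xi)=c\,[\mE g(\xi)-g(0)]$. We apply this to
\[ g(z)=\int_0^{(z-s)_+}\bar\eta(r+y)\,dy, \]
which has $g(0)=0$. By Fubini's theorem, for all $r',s'\ge0$,
\[ K(r',s')=\int\eta(da)\int_0^{(a-s')_+}\bar\eta(r'+y)\,dy. \]
Consequently $\cQ g(z)=K(r,s-z)$ for $z\le s$, and $\cQ g(z)=K(r+z-s,0)$ for $z>s$. As $K(\cdot\,,0)=C$, the two cases combine into
\[ \cQ g(z)=K\bigl(r,(s-z)_+\bigr)-\int_0^{(z-s)_+}\bar\nu(r+y)\,dy. \]
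Setting $z=\xi$ and taking expectations proves \eqref{resolv}.

Now let
\[ D_j=\max_{i>j}\bigl[h_i-h_j-(\xi_{j+1}+\dotsb+\xi_{i-1})\bigr]\ \ge\ 0. \]
Then $\max_{i>j}Z_i=Z_j+D_j-\xi_j$ and $B_j=(D_j-\xi_j)_+$. The pair $(A_j,D_j)$ is independent of $\xi_j$. With $T=\max_jZ_j$, for each $u>0$ there is exactly one $j$ such that $Z_j>T-u\ge\max_{i>j}Z_i$. As in the previous proof, this condition is equivalent to $A_j<u\le A_j+\xi_j-D_j$. Integration against $\phi(u)\,du$ gives
\[ \mu+c\sigma=\sum_{j\ge1}\int_0^{(\xi_j-D_j)_+}\phi(A_j+y)\,dy\qquad\text{a.s.} \]
Take expectations, and in the $j$th term use \eqref{resolv} conditionally on $(A_j,D_j)$.
\end{proof}

\section{Proof of Proposition \ref{pr:limit}}\label{sec:limit}
The argument is standard. We include it, together with an estimate that is needed later. Let $H$ stand for either $L$ or $G$.

Concatenation of chains shows that the nondecreasing function $\mE H(x,t)$ is superadditive. Therefore, for $x,t>0$,
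\be \Lambda(x,t)=\lim_{n\to\infty}n^{-1}\mE H(nx,nt)=\sup_{n>0}n^{-1}\mE H(nx,nt)\in(0,\infty] \label{Lambda}\ee
exists. The function $\Lambda$ is homogeneous, nondecreasing and superadditive, hence concave. It is nondecreasing in $\nu$ by superposition of Poisson processes. In the Hammersley model the law of $\Pi$ is preserved by the maps $(x,t,w)\mapsto(bx,t/b,w)$, and so $\Lambda(x,t)=\Lambda(1,1)\sqrt{xt}$.

For fixed $n_0$, concatenation also bounds $H(nx,nt)$ from below by a sum of $\fl{n/n_0}$ i.i.d.\ copies of $H(n_0x,n_0t)$. The law of large numbers gives $\varliminf n^{-1}H(nx,nt)\ge\Lambda(x,t)$ almost surely. If $\Lambda(x,t)$ is finite, this and the convergence of the means imply convergence in $L^1$.

Finally let $\nu$ be supported on $(0,M]$, and let $j\in\bN$. The expected number of chains of $l$ points with positions in $(0,j]$ and times in $(0,t]$ is
\[ \frac{(|\nu|t)^l}{l!}\cdot\frac{j^l}{l!}\qquad\text{or}\qquad \frac{(|\nu|t)^l}{l!}\binom{l+j-1}{l}, \]
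according to the model. For $0<z<1$ we have $j^l/l!\le\binom{l+j-1}{l}\le z^{-l}(1-z)^{-j}$. A chain of $l$ points weighs at most $Ml$. Summing over $l\ge0$,
\be \mE e^{H(j,t)}\le(1-z)^{-j}\exp\bigl(e^M|\nu|\,t/z\bigr). \label{expmom}\ee
By Jensen's inequality $\Lambda$ is finite. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf-main}

The first lemma applies to both models. As above, $H$ is $L$ or $G$ and $\Lambda$ is its limit shape.

\begin{lem}\label{lem:growth}
Let $\nu$ have bounded support. Let $V$ be a nondecreasing right-continuous process on $\bR_+$, independent of $\Pi$, with $V(0)=0$. Assume that $V(x)/x\to b$ in $L^1$ as $x\to\infty$, and that $\mE e^{-V(x)}\le c_1e^{-\kappa x}$, where $b,c_1,\kappa\in(0,\infty)$. Put
\[ Z_t(x)=H(x,t)-V(x),\qquad T_t=\sup_{x\ge0}Z_t(x),\qquad f(t)=\mE T_t. \]
Then $Z_t(x)\to-\infty$ almost surely as $x\to\infty$, $f(t)$ is finite, and
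\be \lim_{t\to\infty}\frac{f(t)}t=\sup_{x>0}\,\{\Lambda(x,1)-bx\}. \label{dual}\ee
Furthermore, for all $t\ge0$,
\be f(t)=\int_0^t ds\;\mE\int C\bigl(T_s-Z_s(x)\bigr)\,m(dx). \label{growth}\ee
\end{lem}

\begin{proof}
On $[j,j+1]$ we have $Z_t\le H(j+1,t)-V(j)$. Use \eqref{expmom} with $1-z=e^{-\kappa/2}$ and sum over these intervals. We get constants $c_2,c_3$ such that for all integers $j\ge0$ and all $t\ge0$,
\be \mE\exp\Bigl(\,\sup_{x\ge j}Z_t(x)\Bigr)\le c_2\,e^{c_3t-\kappa j/2}. \label{tail}\ee
This proves the first two claims. It also shows that for a large constant $R$, the positive part of $\sup_{x\ge Rt}Z_t(x)$ tends to $0$ in $L^1$ as $t\to\infty$. For $\delta>0$,
\[ \sup_{0\le x\le Rt}Z_t(x)\le\max_{0\le i\le R/\delta}\bigl\{H((i+1)\delta t,t)-V(i\delta t)\bigr\}. \]
The right side is nonnegative, and after division by $t$ it converges in $L^1$ to a limit that is at most $\sup_x\{\Lambda(x,1)-bx\}+b\delta$. Letting $\delta\searrow0$ gives the upper bound in \eqref{dual}. The lower bound follows from $T_t\ge Z_t(xt)$.

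For \eqref{growth}, let $H(x,s-)$, $Z_{s-}$ and $T_{s-}$ be defined from the points with times strictly less than $s$. Almost surely distinct points have distinct times. There is a random $x_0$ such that $Z_s(x)\le Z_t(x)<0$ for all $x\ge x_0$ and $s\le t$, while $T_s\ge0$. So only finitely many points affect $(T_s)_{s\le t}$, and $T_t$ is the sum of the jumps of this step function, since $T_0=0$.

If $(x,s,w)\in\Pi$, then
\[ H(y,s)=\begin{cases}H(y,s-), & y<x,\\ H(y,s-)\vee\bigl(H(x,s-)+w\bigr), & y\ge x.\end{cases} \]
Because $V$ is nondecreasing, $T_s=T_{s-}\vee(Z_{s-}(x)+w)$. Thus
\[ T_t=\sum_{(x,s,w)\in\Pi,\ s\le t}\bigl(w-[T_{s-}-Z_{s-}(x)]\bigr)_+. \]
Adding a point at time $s$ does not change $Z_{s-}$, and for each fixed $s$ we have $Z_{s-}=Z_s$ almost surely. The Mecke formula and \eqref{defC} now give \eqref{growth}.
\end{proof}

Until the last paragraph of this section, assume that $\nu$ has bounded support. Take $H=L$, and let $V=S$ be the process of Section \ref{sec:boundary}, independent of $\Pi$. The hypotheses of Lemma \ref{lem:growth} hold with $b=\sigma$. By \eqref{dual},
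\be v:=\lim_{t\to\infty}\frac{f(t)}t=\sup_{x>0}\{2\tau\sqrt x-\sigma x\}=\frac{\tau^2}\sigma. \label{speed}\ee
Let $A_t$ and $B_t$ be the functions \eqref{defAB} for $Z_t$, so that $T_t-Z_t=A_t\vee B_t$. Conditionally on $\Pi$, Lemma \ref{lem:exit} applies to $h=L(\cdot\,,t)$. Together with \eqref{growth} it gives the exact formula
\be f(t)=\sigma t+\int_0^tds\;\mE\int_0^\infty\bigl[C(A_s(x)\vee B_s(x))-K(A_s(x),B_s(x))\bigr]\,dx. \label{key}\ee
The integrand is nonnegative by \eqref{loss}. Hence $v\ge\sigma$, which by \eqref{speed} means $\tau\ge\sigma$. If $\nu$ is concentrated on one point, the integrand vanishes and $\tau=\sigma$.

\medskip

We turn to \eqref{gap}. Assume $|\nu|\le1$, take $w_i$, $\e$ and $p_i$ as in the theorem, and set
\[ I_i=(w_i-\e,w_i+\e),\qquad J=(w_1-2\e,w_1+2\e). \]
Let $r,s\in J$ and $3\e\le y\le4\e$. Then $I_1\subseteq(y,y+r\wedge s]$ and $I_2\subseteq(y+r\vee s,\infty)$. So \eqref{loss} gives
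\be C(r\vee s)-K(r,s)\ge\e\,\eta(I_1)\,\eta(I_2)\qquad\text{for $r,s\in J$.} \label{loss2}\ee
It remains to show that $A_t$ and $B_t$ lie in $J$ on a set of positions whose mean length is bounded below on average over $t$. We find an almost flat stretch of $Z_t$ near its maximum and cut a notch into it.

\begin{lem}\label{lem:notch}
For $t\ge\delta>0$,
\be \int_0^\infty\mP\{A_t(x)\in J,\,B_t(x)\in J\}\,dx\ \ge\ \delta^4\,p_1\,\eta(I_1)\Bigl(1-\frac{f(t)-f(t-\delta)+3\sigma\delta}\e\Bigr). \label{notch}\ee
\end{lem}

\begin{proof}
Write $T=T_t$ and $Z=Z_t$. For $x\ge\delta$ define the event
\[ \cG_x=\{L(x-\delta,t-\delta)-S(x+\delta)>T-\e\}. \]
On $\cG_x$ we have $T-\e<Z\le T$ throughout $[x-\delta,x+\delta]$. Since $Z(x-\delta)\le T$ and $Z(x+\delta)\le T$, we also have
\[ S(x+\delta)-S(x-\delta)<\e\qquad\text{and}\qquad L(x+\delta,t)-L(x-\delta,t-\delta)<\e. \]
Consequently, on $\cG_x$:
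\be \begin{gathered}\text{$S$ has no jump of size $\ge\e$ in $(x-\delta,x+\delta]$, and}\\ \text{$\Pi$ has no point of weight $\ge\e$ in $(x-\delta,x+\delta]\times(t-\delta,t]$.}\end{gathered} \label{empty}\ee

Take a configuration in $\cG_x$. Add a jump $(x_1,a)$ to $S$ and a point $(x_2,s,w)$ to $\Pi$, where
\be (x_1,a)\in(x-\delta,x)\times I_1,\qquad (x_2,s,w)\in(x,x+\delta)\times(t-\delta,t)\times I_1. \label{boxes}\ee
Mark the resulting quantities with primes. We have $Z'=Z$ on $[0,x_1)$, $Z'=Z-a$ on $[x_1,x_2)$, and $Z'\le Z+w-a$ on $[x_2,\infty)$. Also
\[ Z'(x_2)\ge L(x-\delta,t-\delta)+w-S(x+\delta)-a>T-\e+w-a. \]
It follows that each of the three numbers
\[ \sup_{y\le x}Z'(y),\qquad Z'(x)+a,\qquad \sup_{y\ge x}Z'(y)+a-w \]
lies in $(T-\e,T]$. Hence $|A'_t(x)-a|<\e$ and $|B'_t(x)-w|<\e$, so both $A'_t(x)$ and $B'_t(x)$ belong to $J$.

For an arbitrary configuration, let $\cN$ count the pairs, consisting of a jump of $S$ and a point of $\Pi$ as in \eqref{boxes}, whose removal leaves a configuration in $\cG_x$. All elements of $I_1$ exceed $\e$, so \eqref{empty} implies $\cN\le1$. By the previous paragraph, $\cN=1$ implies $A_t(x),B_t(x)\in J$. Apply the Mecke formula to each of the two independent Poisson processes:
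\be \mP\{A_t(x)\in J,\,B_t(x)\in J\}\ge\mE\cN=\delta\,\eta(I_1)\cdot\delta^2p_1\cdot\mP(\cG_x). \label{notch2}\ee

To bound $\mP(\cG_x)$ from below after integration over $x$, put
\[ \widetilde T=\sup_{y\ge0}\{L(y,t-\delta)-S(y+3\delta)\}\le T. \]
The process $S(\cdot+3\delta)-S(3\delta)$ is a copy of $S$ that is independent of $\Pi$. Therefore $\mE\widetilde T=f(t-\delta)-3\sigma\delta$. If $\widetilde T>T-\e$, then some $y$ has $L(y,t-\delta)-S(y+3\delta)>T-\e$, and $\cG_x$ occurs for every $x\in[y+\delta,y+2\delta]$. By Markov's inequality,
\[ \int_\delta^\infty\mP(\cG_x)\,dx\ge\delta\,\mP\{T-\widetilde T<\e\}\ge\delta\Bigl(1-\frac{f(t)-f(t-\delta)+3\sigma\delta}\e\Bigr). \]
Combine this with \eqref{notch2}.
\end{proof}

Put $c_0=\e\,p_1\,\eta(I_1)^2\,\eta(I_2)$. By Lemma \ref{lem:WH}, $c_0\ge2^{-3/2}\,\e\,p_1^3\,p_2$. Insert \eqref{loss2} and \eqref{notch} into \eqref{key}. Since $f$ is nonnegative and nondecreasing, $\int_\delta^t[f(s)-f(s-\delta)]\,ds\le\delta f(t)$. Thus for $t\ge\delta$,
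\[ f(t)\ge\sigma t+c_0\delta^4\Bigl[(t-\delta)\Bigl(1-\frac{3\sigma\delta}\e\Bigr)-\frac{\delta f(t)}\e\Bigr]. \]
Divide by $t$ and let $t\to\infty$:
\[ v\ge\sigma+c_0\delta^4\Bigl[1-\frac{\delta(3\sigma+v)}\e\Bigr]. \]
Choose $\delta=\e/(10\sigma)$. If $v\le2\sigma$, the bracket is at least $1/2$, and
\[ \tau^2-\sigma^2=\sigma(v-\sigma)\ge\frac{p_1^3\,p_2\,\e^5}{2^{5/2}\,10^4\,\sigma^3}. \]
This implies \eqref{gap}. If $v>2\sigma$, then $\tau^2-\sigma^2>\sigma^2$. Now \eqref{gap} holds because $\sigma^2\ge p_1\e^2$, which gives $\sigma^5\ge p_1^3\,p_2\,\e^5$.

To remove the assumption of bounded support, let $\nu_M$ be the restriction of $\nu$ to $(0,M]$. We have $\tau(\nu)\ge\tau(\nu_M)$ and $\sigma(\nu_M)\nearrow\sigma(\nu)$, and $p_1,p_2$ do not change once $M\ge w_2+\e$. So both $\tau\ge\sigma$ and \eqref{gap} pass to the limit. If $\nu$ is not concentrated on one point, its support contains two points $0<w_1<w_2$. For these $p_1p_2>0$, and \eqref{gap}, applied to $\nu/|\nu|$, gives $\tau>\sigma$ when $\sigma<\infty$. Theorem \ref{thm:main} is proved. \qed

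\section{Proof of Theorem \ref{thm:lines}}\label{sec:pf-lines}
By truncation, as at the end of Section \ref{sec:pf-main}, we may assume that $\nu$ has bounded support. By homogeneity we may take $t=1$ in \eqref{lines-bd}.

Fix $b>0$ and put $c=\sigma/b$. Let $\xi_j$ be the variables of Lemma \ref{lem:exit2}, independent of $\Pi$, so that $\mE\xi_j=b$. Apply Lemma \ref{lem:growth} with $H=G$ and
\[ V(x)=\sum_{1\le j<\fl x}\xi_j. \]
Its hypotheses hold by the law of large numbers and because $\mE e^{-\xi}<1$. The function $Z_s$ is constant on each interval $[j,j+1)$, vanishes on $[0,1)$, and has $Z_s(1)\ge0$. Hence $T_s=\max_{j\in\bN}Z_s(j)$. Conditionally on $\Pi$, Lemma \ref{lem:exit2} applies to $h_j=G(j,s)$. With \eqref{loss} it gives
\[ \sum_{j\ge1}\mE\,C\bigl(T_s-Z_s(j)\bigr)=\sum_{j\ge1}\mE\,C(A_j\vee B_j)\ge\sum_{j\ge1}\mE K(A_j,B_j)=\mu+\frac{\sigma^2}b. \]
From \eqref{growth} and \eqref{dual} we conclude that
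\be \sup_{x>0}\{\Psi(x,1)-bx\}\ge\mu+\frac{\sigma^2}b\qquad\text{for all $b>0$,} \label{dual2}\ee
with equality if $\nu$ is concentrated on one point.

Fix $x_0>0$. The function $\Psi(\cdot\,,1)$ is finite, concave and nondecreasing, so it has a supergradient $b_0\ge0$ at $x_0$. For every $b>b_0$,
\[ \Psi(x_0,1)-b_0x_0=\sup_{x>0}\{\Psi(x,1)-b_0x\}\ge\sup_{x>0}\{\Psi(x,1)-bx\}\ge\mu+\frac{\sigma^2}b. \]
Let $b\searrow b_0$. This shows that $b_0>0$ and
\[ \Psi(x_0,1)\ge\mu+b_0x_0+\frac{\sigma^2}{b_0}\ge\mu+2\sigma\sqrt{x_0}. \]
If equality holds in \eqref{dual2}, the choice $b=\sigma/\sqrt{x_0}$ gives the opposite inequality. \qed

\section{Proofs for the boarding model}\label{sec:pf-board}

The following comparison was proved for profiles with two values in \cite{EKSB}. We need it for all nonincreasing profiles. The norm is that of $L^2[0,1]$.

\begin{lem}\label{lem:cheb}
Let $k\ge0$ and let $\theta:[0,1]\to\bR_+$ be nonincreasing. Then $0<W_k(1)<\infty$ and $W_k(\theta)\le\|\theta\|_2\,W_k(1)$.
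\end{lem}

\begin{proof}
By homogeneity assume $\|\theta\|_2=1$. In \eqref{Wk} write $u=1-r$ and $F=ku-u'\ge0$. We construct an admissible $u_*$, with $F_*=ku_*-u_*'$, and a positive multiplier $\ell$.

If $k=0$, take $u_*(q)=1-q$ and $\ell\equiv1/2$. If $k>0$, put
\[ q_0=\Bigl(1-\frac{\log2}k\Bigr)_+,\qquad z(q)=e^{k(q-q_0)_+},\qquad z_1=z(1)=e^k\wedge2, \]
and take
\[ u_*(q)=\frac{z(q)\,(z_1-z(q))}{z_1-1},\qquad \ell(q)=\frac1{2z(q)}\sqrt{\frac{z_1-1}k}. \]
Because $z_1\le2$, the function $u_*$ is nonincreasing. In both cases direct calculation shows the following.
\begin{enumerate}
\item[(i)] $u_*(0)=1$, $u_*(1)=0$, $0\le u_*\le1$, and $F_*=1/(4\ell^2)$ almost everywhere.
\item[(ii)] $\ell$ is nonincreasing, $\ell'+k\ell\ge0$, and $u_*=1$ wherever $\ell'+k\ell>0$.
\end{enumerate}
Set $\beta=\int_0^1(4\ell)^{-1}dq\in(0,\infty)$. For any admissible $u$, integration by parts gives
\begin{align*}
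\int_0^1\ell F\,dq&=\ell(0)u(0)-\ell(1)u(1)+\int_0^1(\ell'+k\ell)\,u\,dq\\
&\le\ell(0)+\int_0^1(\ell'+k\ell)\,dq=\int_0^1\ell F_*\,dq=\beta.
\end{align*}
Since $\theta^2$ is nonincreasing and $1/\ell$ is nondecreasing, Chebyshev's integral inequality gives $\int_0^1\theta^2/(4\ell)\,dq\le\beta$. From $\theta\sqrt F\le\theta^2/(4\ell)+\ell F$ we obtain $W_k(\theta)\le2\beta$. This applies in particular to $\theta\equiv1$. On the other hand $W_k(1)\ge\int_0^1\sqrt{F_*}\,dq=2\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:board}]
Let $[a_j,b_j]$ be the smallest closed interval that contains the support of the conditional law of class $j$, and let $d=\max_j(b_j-a_j)<d_X$. Time constants are monotone in the weights, and the effective time of a constant weight is that constant. So the effective time of class $j$ lies in $[a_j,b_j]$. Therefore $\theta$ is nonincreasing, and
\[ \|\theta\|_2\le\sqrt{\mE(X+d)^2}\le\sqrt{\mE X^2}+d<\tau_X. \]
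Lemma \ref{lem:cheb} gives $W_k(\theta)\le\|\theta\|_2\,W_k(1)<\tau_X\,W_k(1)=W_k(\tau_X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aldo-diac}
David Aldous and Persi Diaconis.
\newblock Hammersley's interacting particle process and longest increasing subsequences.
\newblock {\em Probab. Theory Related Fields}, 103(2):199--213, 1995.

\bibitem{alev-kris}
Ian Alevy and Arjun Krishnan.
\newblock Negative correlation of adjacent {B}usemann increments.
\newblock arXiv:2102.06337, 2021.

\bibitem{bach}
Eitan Bachmat.
\newblock Airplane boarding meets express line queues.
\newblock {\em European J. Oper. Res.}, 275(3):1165--1177, 2019.

\bibitem{BBSSS}
Eitan Bachmat, Daniel Berend, Luba Sapir, Steven Skiena, and Natan Stolyarov.
\newblock Analysis of airplane boarding times.
\newblock {\em Oper. Res.}, 57(2):499--513, 2009.

\bibitem{BSV}
Jnaneshwar Baslingker, Daniel Spivak, and B\'alint Vir\'ag.
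\newblock The shape function of last passage percolation up to constants.
\newblock arXiv:2611.24319, 2026.

\bibitem{berg-kest}
J.~van~den Berg and H.~Kesten.
\newblock Inequalities for the time constant in first-passage percolation.
\newblock {\em Ann. Appl. Probab.}, 3(1):56--80, 1993.

\bibitem{cato-groe}
Eric Cator and Piet Groeneboom.
\newblock Hammersley's process with sources and sinks.
\newblock {\em Ann. Probab.}, 33(3):879--903, 2005.

\bibitem{CP-shape}
Eric Cator and Leandro P.~R. Pimentel.
\newblock A shape theorem and semi-infinite geodesics for the {H}ammersley model with random weights.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 8:163--175, 2011.

\bibitem{CP-buse}
Eric Cator and Leandro P.~R. Pimentel.
\newblock Busemann functions and equilibrium measures in last passage percolation models.
\newblock {\em Probab. Theory Related Fields}, 154:89--125, 2012.

\bibitem{EKSB}
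Sveinung Erland, Jevgenijs Kaupu\v{z}s, Albert Steiner, and Eitan Bachmat.
\newblock Lorentzian geometry and variability reduction in airplane boarding: Slow passengers first outperforms random boarding.
\newblock {\em Phys. Rev. E}, 103:062310, 2021. Section and theorem numbers refer to arXiv:2012.11246.

\bibitem{feller}
William Feller.
\newblock {\em An Introduction to Probability Theory and Its Applications, Vol. II}.
\newblock Second edition, Wiley, New York, 1971.

\bibitem{GGN}
Shirshendu Ganguly, Victor Ginsburg, and Kyeongsik Nam.
\newblock Last passage percolation in hierarchical environments.
\newblock arXiv:2411.08018, 2024.

\bibitem{hamm}
J.~M. Hammersley.
\newblock A few seedlings of research.
\newblock In {\em Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. I}, pages 345--394. Univ. California Press, 1972.

\bibitem{last-penr}
G\"unter Last and Mathew Penrose.
\newblock {\em Lectures on the Poisson Process}.
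\newblock Cambridge Univ. Press, 2018.

\bibitem{loga-shep}
B.~F. Logan and L.~A. Shepp.
\newblock A variational problem for random {Y}oung tableaux.
\newblock {\em Adv. Math.}, 26(2):206--222, 1977.

\bibitem{martin}
James~B. Martin.
\newblock Limiting shape for directed percolation models.
\newblock {\em Ann. Probab.}, 32(4):2908--2937, 2004.

\bibitem{sepp96}
Timo Sepp\"al\"ainen.
\newblock A microscopic model for the {B}urgers equation and longest increasing subsequences.
\newblock {\em Electron. J. Probab.}, 1(5):1--51, 1996.

\bibitem{sepp98}
Timo Sepp\"al\"ainen.
\newblock Hydrodynamic scaling, convex duality and asymptotic shapes of growth models.
\newblock {\em Markov Process. Related Fields}, 4(1):1--26, 1998.

\bibitem{vers-kero}
A.~M. Vershik and S.~V. Kerov.
\newblock Asymptotics of the {P}lancherel measure of the symmetric group and the limiting form of {Y}oung tableaux.
\newblock {\em Soviet Math. Dokl.}, 18:527--531, 1977.

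\bibitem{vigon}
Vincent Vigon.
\newblock Votre {L}\'evy rampe-t-il?
\newblock {\em J. London Math. Soc. (2)}, 65(1):243--256, 2002.

\end{thebibliography}
\end{document}
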